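\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\ac}{\mathrm{ac}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\para}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\emph{Proof.} }

\begin{document}

\title{\textbf{On the critical points that Igusa's $p$-adic zeta functions do not detect}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Palamodov's conjecture, proved by Jeddi, says that an isolated critical point of a real analytic phase leaves a trace in the asymptotics of some oscillatory integral. We show that its analogue is false over every $p$-adic field $K$. Let $q$ be the order of the residue field. We prove that a homogeneous counterexample of degree $d$ in $n$ variables exists if and only if $3\le d\le n$ and $\gcd(d,q-1)=1$. For arbitrary analytic functions, there is no counterexample with $n\le2$, and there is one with $n=3$ if and only if $q\not\equiv1 \bmod 3$.
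\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} Throughout, $K$ is a finite extension of $\mathbb Q_p$, with ring of integers $R$, maximal ideal $P=\pi R$ and residue field of order $q$. We normalize by $\ord\pi=1$ and $|\pi|=q^{-1}$, and put $\ac y=y\pi^{-\ord y}$. We fix an additive character $\psi$ of $K$ that is trivial on $R$ but not on $P^{-1}$. The Haar measure $|dx|$ on $K^n$ gives $R^n$ volume $1$. The ball $(P^k)^n$ is denoted by $B_k$.

\para{(1.2)} Let $f$ be a non-zero convergent power series in $n$ variables over $K$ with $f(0)=0$. Let $\Phi$ be a locally constant function whose support is compact and close to the origin, and let $\chi$ be a character of $R^\times$. The associated oscillatory integral and Igusa zeta function are
\[
E_\Phi(z)=\int\Phi(x)\,\psi(zf(x))\,|dx|,\qquad
Z_\Phi(s,\chi)=\int\Phi(x)\,\chi(\ac f(x))\,|f(x)|^s\,|dx|,
\]
for $z\in K$ and $\mathrm{Re}(s)>0$. The second one is a rational function of $q^{-s}$. We call a pole \emph{non-trivial} if it is a pole of $(1-q^{-1-s})Z_\Phi(s,1)$, or of $Z_\Phi(s,\chi)$ for some $\chi\neq1$. By Igusa's theory, the non-trivial poles are the exponents in the expansion of $E_\Phi(z)$ for $|z|\to\infty$; see \cite[Chapter 8]{Igusa} or \cite[(1.4)]{Report}.

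\para{(1.3)} If the origin is not a critical point of $f$, then $E_\Phi(z)$ vanishes for large $|z|$ and there are no non-trivial poles. In arithmetic terms, the solutions of $f(x)\equiv a \bmod P^i$ near the origin are evenly spread over all small $a$. The subject of this paper is the converse.

\medskip\noindent\textbf{Definition.} The origin is a \emph{silent critical point} of $f$ if $df(0)=0$ and there is a ball $B_k$ such that $E_\Phi$ has compact support for every locally constant $\Phi$ supported in $B_k$.

\medskip
Over $\mathbb R$, suppose that the complexification of $f$ has an isolated critical point at the origin. Palamodov conjectured that some oscillatory integral localized at that point is not rapidly decreasing. This was proved by Jeddi \cite{Jeddi}; see also Barlet \cite{Barlet}. The $p$-adic analogue says that an isolated critical point is never silent, that is, that it always produces a non-trivial pole. Here and below, \emph{isolated} means isolated over the algebraic closure of $K$.

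\para{(1.4)} We show that this analogue fails for every $K$. We also determine exactly when it fails, both for forms and for functions of at most three variables.

\medskip\noindent\textbf{Theorem A.} \textsl{Let $d\ge2$ and $n\ge1$. The following are equivalent.}

\textsl{(a) Some non-zero form over $K$ of degree $d$ in $n$ variables has a silent critical point at the origin.}

\textsl{(b) Some such form has an isolated silent critical point at the origin.}

\textsl{(c) We have $3\le d\le n$ and $\gcd(d,q-1)=1$.}

\medskip\noindent\textbf{Theorem B.} \textsl{An analytic function of one or two variables over $K$ has no silent critical point. There is an analytic function of three variables over $K$ with a silent critical point if and only if $q\not\equiv1\bmod3$.}

\medskip\noindent\textsl{Remark.} The simplest example is $x^3+py^3+p^2z^3$ over $\mathbb Q_p$ with $p\equiv2\bmod3$. The examples with $n=d$ stay silent after a small change of the coefficients and after adding any terms of higher degree.

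\para{(1.5)} At primes of good reduction, the analogue of Palamodov's conjecture follows from Denef's formula \cite{Degree}. Let $f$ be a polynomial over a number field with $f(0)=0$ and an isolated critical point at the origin, and let $\Phi$ be the characteristic function of $B_1$. For almost all completions, $Z_\Phi(s,1)$ has degree at most $0$ in $t=q^{-s}$. It is non-zero and divisible by $t^2$, so $(1-t/q)Z_\Phi(s,1)$ cannot be a polynomial. That argument gives no information about a fixed field $K$, which is the case treated here.

The ingredients of our proofs are classical. The integrals attached to norm forms go back to Tate \cite{Tate}, and we control norms by local class field theory. The filtration in (4.2.2) is the one used for cubic forms by Springer \cite{Springer}. Measure-preserving polynomial maps whose differential degenerates modulo $p$ are known in $p$-adic dynamics \cite{AK}. In our examples the differential vanishes over $K$ itself.

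One natural question is not settled here: does every critical point produce a non-trivial pole over \emph{some} finite extension of $K$? We prove this only for forms whose degree is not a power of $p$; see (4.1.3).

\section{A criterion in terms of the leading form}

\noindent\textbf{(2.1)} The function $E_\Phi$ is the Fourier transform of the compactly supported measure $f_*(\Phi|dx|)$ on $K$, so it is locally constant. By Fourier inversion, $E_\Phi$ has compact support if and only if this measure has a locally constant density $D_\Phi$. In that case
\[
Z_\Phi(s,\chi)=\int_K D_\Phi(y)\chi(\ac y)|y|^s\,|dy|
\]
has no non-trivial pole. We will use the following four observations.

(i) If $f$ has no critical point on the support of $\Phi$, then $E_\Phi$ has compact support. Indeed, $f$ is locally a coordinate there.

(ii) Silence is preserved by analytic changes of coordinates, because the absolute value of the Jacobian is locally constant. It is also preserved by multiplying $f$ by a non-zero constant.

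(iii) If the origin is silent, then for large $k$ there is a constant $C$ with
\begin{equation}\label{bound}
\vol\{x\in B_k \mid \ord f(x)\ge m\}\le Cq^{-m}\qquad\text{for all } m,
\end{equation}
because a locally constant density with compact support is bounded.

(iv) If $f(x)$ has a silent critical point at the origin and $g(y)$ has a critical point at the origin with $g(0)=0$, then $f(x)+g(y)$ has a silent critical point at the origin. Indeed, a test function in $(x,y)$ is a finite sum of products, and the oscillatory integral of a product factors.

\para{(2.2)} We use the polar coordinates given by blowing up the origin. Put
\[
S=\bigsqcup_{i=1}^n\ \underbrace{P\times\cdots\times P}_{i-1}\times\{1\}\times R^{n-i},
\]
and let $|d\theta|$ be the Haar measure in the $n-1$ free coordinates of each piece. Every non-zero $x\in K^n$ is uniquely of the form $r\theta$ with $r\in K^\times$ and $\theta\in S$. We have $|dx|=|r|^{n-1}|dr|\,|d\theta|$, and $x\in B_k$ if and only if $r\in P^k$.

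Let $n\geq 2$, and let $F$ be a form of degree $n$ in $n$ variables that is \emph{anisotropic}, meaning that its only zero in $K^n$ is the origin. Since $S$ is compact, $|F|$ is bounded below on $S$. For fixed $\theta$, the map $r\mapsto y=F(\theta)r^n$ covers the coset $F(\theta)K^{\times n}$ exactly $\#\mu_n(K)$ times, and $|dy|=|nF(\theta)|\,|r|^{n-1}|dr|$. Hence $F_*|dx|=\rho_F(y)\,|dy|$, where
\begin{equation}\label{rho}
\rho_F(y)=\frac{\#\mu_n(K)}{|n|}\int_{\{\theta\in S\,\mid\,F(\theta)\in yK^{\times n}\}}\frac{|d\theta|}{|F(\theta)|}\qquad(y\in K^\times).
\end{equation}
The function $\rho_F$ is not identically zero, and it factors through the finite group $K^\times/K^{\times n}$.

\para{(2.3)} Put $M=2\,\ord n+1$, and let $R\{v\}$ be the ring of power series over $R$ whose coefficients tend to zero. For each $h\in R\{v\}$, the equation
\[
(1+n\pi u)^n=1+\pi^Mh
\]
has a solution $u\in R\{v\}$. Indeed, after subtracting $1$ and dividing by $n^2\pi$, it reads $u+\pi Q(u)=\varepsilon h$ with $Q\in R[u]$ and $\varepsilon\in R^\times$. This is solved by successive approximation. In particular $1+P^M\subset R^{\times n}$.

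\para{(2.4) Proposition.} \textsl{Let $n\ge2$. Let $f$ be a convergent power series in $n$ variables whose part of lowest degree is an anisotropic form $F$ of degree $n$. Then the origin is a silent critical point of $f$ if and only if $\rho_F$ is constant.}

\pf Write $r=\pi^kv$ with $v\in R$. Since $|F|$ is bounded below on $S$, for all large $k$ and all $\theta\in S$ we have
\[
f(r\theta)=F(\theta)\,r^n\,(1+\pi^Mh_\theta(v))\qquad\text{with } h_\theta\in R\{v\}.
\]
By (2.3), this equals $F(\theta)w^n$, where $w=\pi^kv\,(1+n\pi u_\theta(v))$ and $u_\theta\in R\{v\}$. The series $v(1+n\pi u_\theta(v))$ is congruent to $v$ modulo $P$. So $r\mapsto w$ is an isometry of $P^k$ onto itself that fixes $0$ and whose derivative is a unit. It therefore preserves the measure $|r|^{n-1}|dr|$.

It follows that $f$ has no critical point in $B_k\setminus\{0\}$. Integrating over $\theta$, we also see that $f$ and $F$ send the Haar measure of $B_k$ to the same measure on $K$. By (2.1)(i), this measure has a density that is locally constant on $K^\times$. The density equals $\rho_F(y)$ for all small $y\neq0$, because $F^{-1}(y)\subset B_k$ for those $y$.

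Every coset of $K^{\times n}$ is open and accumulates at $0$. Hence the density is locally constant on $K$ exactly when $\rho_F$ is constant. As $k$ can be arbitrarily large, this proves that the condition is necessary.

For sufficiency, write a test function supported in $B_k$ as a multiple of the characteristic function of $B_k$ plus a function that vanishes near the origin. The first term was just treated, and (2.1)(i) applies to the second. \hfill$\Box$

\para{(2.5) Corollary.} \textsl{Let $F$ be as above, with $\rho_F$ constant and $\ord F\le c$ on $S$. Let $F'$ be a form of degree $n$ such that all coefficients of $F'-F$ lie in $P^{M+c}$. Then every convergent power series with lowest part $F'$ has a silent critical point at the origin.}

\pf On $S$ we have $F'/F\in1+P^M\subset R^{\times n}$. So $F'$ is anisotropic, and (\ref{rho}) gives $\rho_{F'}=\rho_F$. \hfill$\Box$

\section{The existence results}

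\subsection{Norm forms}

\noindent\textbf{Lemma.} \textsl{Let $d\ge3$ with $\gcd(d,q-1)=1$. Let $L=K(\alpha)$, where $\alpha$ is a root of the Eisenstein polynomial $X^d+\pi X+\pi$. Then the norm $N:L^\times\to K^\times$ is surjective.}

\pf By the norm limitation theorem \cite[Chapter XI]{Serre}, a finite extension of $K$ has the same norm group as its maximal abelian subextension. It therefore suffices to show that $L$ contains no cyclic extension $L_0$ of $K$ of prime degree $\ell$. Suppose that it does. Then $\ell$ divides $d$, and $L_0/K$ is totally ramified because $L/K$ is.

If $\ell\neq p$, the Galois group of $L_0/K$ embeds in $(R/P)^\times$. So $\ell$ divides $q-1$, contrary to the hypothesis.

Now let $\ell=p$. Write $\delta$ for the exponent of the different; the facts about it that we use are in \cite[Chapters III and IV]{Serre}. The ramification groups $G_0$ and $G_1$ of $L_0/K$ both have order $p$, so $\delta(L_0/K)\ge2(p-1)$. Also $\delta(L/L_0)\ge d/p-1$.

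The different of $L/K$ is generated by $d\alpha^{d-1}+\pi$. In $L$, the element $\pi$ has valuation $d$. Since $p$ divides $d$, the element $d\alpha^{d-1}$ has valuation at least $2d-1$. Thus $\delta(L/K)=d$, and transitivity of the different gives
\[
d=\delta(L/L_0)+\frac dp\,\delta(L_0/K)\ \ge\ 2d-\frac dp-1 .
\]
This says that $d(1-1/p)\le1$, which is impossible for $d\ge3$. \hfill$\Box$

\bigskip\noindent\textbf{Proposition.} \textsl{Under the same hypotheses, the form}
\[
F(x_1,\ldots,x_d)=N(x_1+x_2\alpha+\cdots+x_d\alpha^{d-1})
\]
\textsl{is anisotropic, satisfies $\ord F\le d-1$ on $S$, and has constant $\rho_F$.}

\pf Since $\alpha$ is a uniformizer of $L$, we have $\ord F(x)=\min_i(d\,\ord x_i+i-1)$. This gives the first two assertions.

Multiplication by $b\in L^\times$ is a linear automorphism of $L\cong K^d$ with determinant $N(b)$. It multiplies $F$ by $N(b)$ and $|dx|$ by $|N(b)|$. Hence $\rho_F(N(b)y)=\rho_F(y)$ for all $y$. By the lemma, $\rho_F$ is constant. \hfill$\Box$

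\subsection{Isolated critical points}

\noindent\textbf{Proposition.} \textsl{If $3\le d\le n$ and $\gcd(d,q-1)=1$, then some form over $K$ of degree $d$ in $n$ variables has an isolated silent critical point at the origin.}

\pf Let $F$ be the norm form of Section 3.1. The forms $F'$ allowed in (2.5) fill a non-empty open subset of the space of forms of degree $d$ in $d$ variables. The discriminant is a non-zero polynomial on that space, so one of these forms $F'$ has non-zero discriminant. Its critical point at the origin is isolated, and it is silent by (2.5). By (2.1)(iv), the same holds for
\[
F'(x_1,\ldots,x_d)+x_{d+1}^d+\cdots+x_n^d .
\]
\hfill$\Box$

\medskip\noindent\textsl{Remark.} (i) Let $d\geq3$ be a power of $p$. Then $\gcd(d,q^r-1)=1$ for all $r$. Over an unramified extension of $K$, the polynomial $X^d+\pi X+\pi$ is still Eisenstein, and the constants $M$ and $c=d-1$ do not change. So the form just constructed is silent over all finite unramified extensions of $K$ at once.

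(ii) Let $\Sigma$ be a finite set of primes, and choose $d\ge3$ coprime to $p-1$ for all $p\in\Sigma$. By (2.5) and weak approximation, some form over $\mathbb Q$ of degree $d$ in $d$ variables has an isolated critical point that is silent over $\mathbb Q_p$ for every $p\in\Sigma$. By (1.5), this cannot be achieved for an infinite set of primes.

\section{Determination of the degrees and dimensions}

\subsection{Forms and curves}

\noindent\textbf{(4.1.1) Lemma.} \textsl{If $f$ has a silent critical point of multiplicity $d$ at the origin of $K^n$, then $d\le n$.}

\pf There is a constant $c$ such that $\ord f\ge dj-c$ on $B_j$ for all large $j$. So (\ref{bound}) gives $q^{-nj}\le Cq^{c-dj}$ for all large $j$. \hfill$\Box$

\para{(4.1.2) Lemma.} \textsl{If $f$ has a silent critical point of multiplicity $2$ at the origin of $K^n$, then $n\ge2$ and some function of $n-1$ variables has a silent critical point.}

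\pf By the splitting lemma and (2.1)(ii), we may assume that $f=ax_1^2+g(x_2,\ldots,x_n)$. Here $a\neq0$, and $g$ is zero or has multiplicity at least $2$. Put $G(z)=\int_{P^k}\psi(zax^2)\,|dx|$. Then
\[
G(z)\overline{G(z)}=\int_{P^k}\int_{P^k}\psi\bigl(za(h^2+2hx)\bigr)\,|dx|\,|dh|
=q^{-k}\int_{H}\psi(zah^2)\,|dh|,
\]
where $H=\{h\in P^k\mid 2zah\in P^{-k}\}$. On $H$ we have $|zah^2|\le q^{2k}/|4za|$. So for large $|z|$ the last integrand is $1$, and $G(z)\ne0$.

Take for $\Phi$ the product of the characteristic function of $P^k$ and a test function $\Phi'$ in the other variables with small support. The oscillatory integral of $f$ is then $G(z)$ times that of $g$ and $\Phi'$. Hence the latter has compact support for every such $\Phi'$. This rules out $n=1$ and $g=0$, and shows that the origin is a silent critical point of $g$. \hfill$\Box$

\medskip
By (4.1.1), a silent critical point in at most two variables has multiplicity $2$. Applying (4.1.2) first for $n=1$ and then for $n=2$, we obtain the first assertion of Theorem B.

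\para{(4.1.3) Proposition.} \textsl{Let $F$ be a non-zero form of degree $d\ge2$. If $d=2$ or $\gcd(d,q-1)>1$, then the origin is not a silent critical point of $F$.}

\pf Let $\Phi$ be the characteristic function of a ball $B_k$. If $d=2$, we may assume that $F$ is diagonal. Then $E_\Phi(z)$ is a non-zero constant times a product of integrals $G(z)$ as in (4.1.2), so it is non-zero for large $|z|$.

Now let $\ell$ be a prime dividing $d$ and $q-1$. The group $\mu_\ell$ lies in $R^\times$ and preserves $F$. For fixed $z$ and large $m$,
\[
q^{nm}E_\Phi(z)=\sum_{x\in B_k/B_m}\psi(zF(x)).
\]
For $\zeta\in\mu_\ell\setminus\{1\}$, the element $\zeta-1$ is a unit. So $\mu_\ell$ acts freely on the non-zero elements of $B_k/B_m$, and the sum equals $1+\ell\beta$ for an algebraic integer $\beta$. Since $-1/\ell$ is not an algebraic integer, $E_\Phi(z)\neq0$ for every $z$. \hfill$\Box$

\medskip\noindent\textsl{Remark.} If $d$ has a prime factor $\ell\ne p$, it follows that $F$ is not silent over $K(\mu_\ell)$.

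\para{(4.1.4)} \emph{Proof of Theorem A.} Clearly (b) implies (a). By (4.1.1) and (4.1.3), (a) implies (c). By Section 3.2, (c) implies (b). \hfill$\Box$

\subsection{Surfaces}

We finish the proof of Theorem B in the following more precise form.

\para{(4.2.0) Theorem.} \textsl{A convergent power series $f$ in three variables has a silent critical point at the origin if and only if its part of lowest degree is an anisotropic cubic form $F$ with $\rho_F$ constant. Moreover:}

\textsl{(a) if $q\equiv1\bmod3$, there is no such form;}

\textsl{(b) if $q\equiv2\bmod3$, these forms are exactly the anisotropic cubic forms for which $\ord F$ takes all three values modulo $3$;}

\textsl{(c) if $q\not\equiv1\bmod3$, such forms exist.}

\para{(4.2.1) Lemma.} \textsl{If $f$ has a silent critical point at the origin of $K^3$, then its part of lowest degree is an anisotropic cubic form.}

\pf Multiplicity $2$ is excluded by (4.1.2) and the case of two variables. Multiplicity at least $4$ is excluded by (4.1.1). So the lowest part $F$ is cubic. After rescaling $x$ and $f$, we may assume that $f$ has coefficients in $R$, converges on $R^3$, and satisfies (\ref{bound}) with $k=0$.

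Suppose that $F(e)=0$ for some $e\in B_0\setminus B_1$. We claim that there is a constant $\gamma>0$ with
\begin{equation}\label{tube}
\vol\{u\in B_0\setminus B_1\mid \ord F(u)\ge i\}\ \ge\ \gamma q^{-i}\qquad\text{for all } i\ge0.
\end{equation}
If $dF(e)\neq0$, this holds because $F$ is a coordinate near $e$. Otherwise, move $e$ to $(1,0,0)$ by an element of $\mathrm{GL}_3(R)$. Then $F$ lies in the ideal $(x_2,x_3)^2$. So the set in (\ref{tube}) contains $R^\times\times P^{\lceil i/2\rceil}\times P^{\lceil i/2\rceil}$, and the claim holds again.

Let $j$ be an integer with $m/4\le j\le m/3$. If $u\in B_0\setminus B_1$ and $\ord F(u)\ge m-3j$, then $\ord f(\pi^ju)\ge m$. By (\ref{tube}), these points $\pi^ju$ form a set of volume at least
\[
q^{-3j}\gamma q^{-(m-3j)}=\gamma q^{-m}.
\]
The sets for different $j$ are disjoint, and their number tends to infinity with $m$. This contradicts (\ref{bound}). \hfill$\Box$

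\para{(4.2.2)} Let $F$ be an anisotropic ternary cubic form, and put $\nu(x)=\ord F(x)$. If $x$ and $y$ are linearly independent, the cubic polynomial $F(x+Ty)$ has no root in $K$. It is therefore irreducible, and its roots all have the same valuation. So its coefficient of $T^j$ has valuation at least $((3-j)\nu(x)+j\nu(y))/3$. This gives
\begin{equation}\label{ultra}
\nu(x+y)\ge\min\{\nu(x),\nu(y)\},\qquad F(x+y)\in F(x)(1+P)\ \text{ if }\nu(y)>\nu(x).
\end{equation}
Both statements are immediate when $x$ and $y$ are proportional.

Thus $\Lambda_m=\{x\mid\nu(x)\ge m\}$ is a compact open $R$-submodule of $K^3$, and $\Lambda_{m+3}=\pi\Lambda_m$. Let $n_m$ be the dimension of $\Lambda_m/\Lambda_{m+1}$ over $R/P$. It depends only on $m$ modulo $3$, and $n_0+n_1+n_2=3$. Hence $\ord F$ takes all three values modulo $3$ if and only if $n_m=1$ for all $m$.

\para{(4.2.3)} \emph{Proof of Theorem} 4.2.0. The first assertion follows from (4.2.1) and (2.4). Assertion (c) follows from Section 3.1 with $d=3$.

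If $\rho_F$ is constant, it is positive everywhere. Then $F$ represents every element of $K^\times$, so all $n_m$ equal $1$. For (a) and (b) we may therefore assume that all $n_m$ equal $1$.

Let $q\equiv1\bmod3$, and choose $e$ with $\nu(e)=0$. Every $x$ with $\nu(x)=0$ has the form $ce+y$ with $c\in R^\times$ and $y\in\Lambda_1$. By (\ref{ultra}), $F(x)/F(e)$ is a cube modulo $P$. The residue field contains non-cubes, so $F$ does not represent every unit. This proves (a).

Let $q\equiv2\bmod3$. Then every unit is a cube, so $\rho_F(y)$ depends only on $\ord y$. Since all $n_m$ equal $1$,
\[
\vol(\Lambda_m\setminus\Lambda_{m+1})=\vol(\Lambda_0)\,(1-q^{-1})\,q^{-m}.
\]
The set $\{y\mid\ord y=m\}$ has volume $(1-q^{-1})q^{-m}$. Hence $\rho_F$ is the constant $\vol(\Lambda_0)$, which proves (b). \hfill$\Box$

\section*{Appendix. A singular form with the congruence counts of a linear form}

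In the tame case, silence can be read off directly from the number of solutions of congruences.

\medskip\noindent\textbf{Proposition.} \textsl{Let $d\ge3$ be coprime to $p(q-1)$, and put}
\[
F=x_1^d+\pi x_2^d+\cdots+\pi^{d-1}x_d^d .
\]
\textsl{For all $a\in R$ and $i\ge0$, the congruence $F(x)\equiv a\bmod P^i$ has exactly $q^{i(d-1)}$ solutions in $(R/P^i)^d$. The origin is an isolated silent critical point of $F$.}

\pf The non-zero terms of $F(x)$ have distinct valuations modulo $d$, so $\ord F(x)=\min_j(d\,\ord x_j+j-1)$. Hence $F$ is anisotropic and $F^{-1}(R)=R^d$. For every $m\geq0$, the set $F^{-1}(P^m)$ is a lattice of index $q^m$ in $R^d$.

Every unit is a $d$-th power, so $\rho_F(y)$ depends only on $\ord y$. Comparing volumes gives $\rho_F=1$. Thus $F^{-1}(a+P^i)$ has volume $q^{-i}$, and so it consists of $q^{i(d-1)}$ residue classes modulo $P^i$.

The critical point is isolated because $F$ is diagonal, and it is silent by (2.4). \hfill$\Box$

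\end{document}
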